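\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\thesubsection{\thesection-\Alph{subsection}}
\DeclareMathOperator{\Cp}{Cap}
\newcommand{\reals}{{\mathbb R}}

\title{Codes in spherical caps and the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barg and Musin that the size problems
for codes in a spherical cap and for codes on the whole sphere are
asymptotically equivalent. The proof includes, at full strength, their
finite-dimensional bounds that compare a cap with a hemisphere and with a
larger cap. The only estimate needed is the triangle inequality in the plane.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns finite sets of points that lie in a cap of the unit sphere
in $\reals^n$ and have a prescribed minimum angular distance. Such sets, called
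cap codes, enter the upper bounds on spherical codes and sphere packings due to
Sidelnikov \cite{sid74} and to Kabatiansky and Levenshtein \cite{kab78}. Later
they served to bound constant weight codes, see Agrell, Vardy and Zeger
\cite{agr00}, and to find the kissing number in dimension four, see Musin
\cite{mus08}. Bachoc and Vallentin \cite{bac09} bounded their size by
semidefinite programming.

Barg and Musin \cite{bm07} proved that a code in a cap can be converted into a
code in a hemisphere of the same dimension, with the minimum Euclidean distance
divided by the radius of the base of the cap. They concluded that in large
dimensions the best rate of cap codes is determined by the best rate of
spherical codes. Their argument stretches the cap along the meridians and then
uses spherical trigonometry and calculus to find the pair of points that is
stretched least. Our purpose is to remove this optimization. We place a
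hemisphere on the base of the cap and move each point straight up to it. The
horizontal distance between two points stays the same, and the triangle
inequality shows that the vertical distance does not decrease.

Section \ref{sect:notation} fixes the notation. In Section \ref{sect:known} we
review the maps used in earlier work and say what we owe to them. In Section
\ref{sect:vertical} we prove Theorems 6, 7 and 8 of \cite{bm07}; no outside
result is used. In Section \ref{sect:appl} we show that the new map can also
replace the old one in the reflection bound of \cite{bm07}, with a small gain.

\section{Notation and preliminaries}\label{sect:notation}

We keep the notation of \cite{bm07}. Let $n\ge2$. A point of the unit sphere
$S^{n-1}\subset\reals^n$ is written as $x=(u,h)$, where $u\in\reals^{n-1}$ is
its horizontal part and $h$ is its height. For $0\le\psi\le\phi\le\pi/2$ put
\[
  Z(n,[\psi,\phi])=\{(u,h)\in S^{n-1}:\ \cos\phi\le h\le\cos\psi\},
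  \qquad \Cp(n,\phi)=Z(n,[0,\phi]).
\]
Thus $\Cp(n,\phi)$ consists of the points of the hemisphere
$S_+=\Cp(n,\pi/2)$ with $\|u\|\le\sin\phi$.

A \emph{$\theta$-code} is a finite subset of the sphere whose distinct points
are at angular distance at least $\theta$ or, equivalently, at Euclidean
distance at least $2\sin(\theta/2)$. The largest size of a $\theta$-code is
denoted by $A(n,\theta)$ for the sphere, $B(n,\theta)$ for the hemisphere,
$A(n,\theta,\phi)$ for the cap, and $A(n,\theta,[\psi,\phi])$ for the strip.

If $\theta>2\phi$, a $\theta$-code in the cap has at most one point. From now
on we therefore assume that
\[
  0<\theta/2\le\phi\le\pi/2,
\]
and define $\omega=\omega(\theta,\phi)\in(0,\pi]$ by
\begin{equation}\label{eq:omega}
  \sin\frac\omega2=\frac{\sin(\theta/2)}{\sin\phi},
  \qquad\text{that is,}\qquad
  \cos\omega=\frac{\cos\theta-\cos^2\phi}{\sin^2\phi}.
\end{equation}

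\section{Earlier maps from caps to spheres}\label{sect:known}

Three maps have been used to bound $A(n,\theta,\phi)$ through codes with
distance $\omega$. They are recalled for comparison only.

\subsection{Lifting to the next dimension}
The cap lies in an $n$-dimensional ball of radius $\sin\phi$ (Sidelnikov
\cite{sid74}, Levenshtein \cite{lev75}). A ball can be lifted vertically to a
hemisphere in $\reals^{n+1}$ without decreasing distances. This lift is known
as the Yaglom map \cite{sol11}; see also \cite[Sect.~2]{coh14}. Together the
two steps give
\begin{equation}\label{eq:sid}
  A(n,\theta,\phi)\le A(n+1,\omega).
\end{equation}
As noted in \cite{bm07}, this already suffices for the upper bound on the
rate. However, it loses a dimension and does not give Theorem \ref{thm:hemi}
or Theorem \ref{thm:caps} below.

\subsection{Projecting on the equator}
For $\theta>\phi$, projection along the meridians gives
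$A(n,\theta,\phi)=A(n-1,\omega)$ \cite{agr00,mus08}. For smaller $\theta$ two
code points may lie on one meridian, and the argument fails. A Euclidean
analog, also with a restriction on the angle, is due to Cohn and Zhao
\cite{coh14}. Sardari and Zargar \cite{sar20} remove the restriction from the
resulting bound on $A(n,\theta)$ by discarding the inner part of the cap, at
the price of an error term that is small for large $n$.

\subsection{Stretching along the meridians}
The map of \cite{bm07} multiplies the angular distance from the pole by a
constant $s\ge1$. It works for all angles and keeps the dimension. The distance
between two images is a trigonometric function of three variables, and two
lemmas, proved by differentiation, show that it is smallest when both points
lie on the boundary of the cap.

\medskip
Our map is closest to the first of these. It is the same classical lift, but
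applied to the $(n-1)$-dimensional base of the cap after the cap has been
projected on that base. The projection shortens distances, so the known
property of the lift is not enough. The additional observation, which we have
not seen in the literature, is that the lift restores all that the projection
takes away. For the rate alone, the saving over the already short proof of
(\ref{eq:sid}) is modest: one change of the last coordinate replaces the
passage through a ball and a higher dimension. The main saving is that this
same step gives the stronger finite bounds, so the analysis of the stretching
map is no longer needed.

\section{Vertical transformation}\label{sect:vertical}

We begin with the bound on which the asymptotic result rests.

\begin{theorem}[{\cite[Theorem 6]{bm07}}]\label{thm:hemi}
$\;A(n,\theta,\phi)\le B(n,\omega(\theta,\phi))$.
\end{theorem}

It is the case $\phi'=\pi/2$ of the following comparison between two caps.

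\begin{theorem}[{\cite[Theorem 7]{bm07}}]\label{thm:caps}
Let $\phi\le\phi'\le\pi/2$, and define $\theta'\in(0,\pi]$ by
\begin{equation}\label{eq:thetap}
  \sin\frac{\theta'}2=\frac{\sin\phi'}{\sin\phi}\,\sin\frac\theta2 .
\end{equation}
Then $A(n,\theta,\phi)\le A(n,\theta',\phi')$.
\end{theorem}

\emph{Remark.} In \cite{bm07} the larger radius is written as $\phi'=s\phi$,
and (\ref{eq:thetap}) appears in the equivalent form
\[
  \cos\theta'=\cos^2s\phi+\frac{\sin^2s\phi}{\sin^2\phi}\,
  (\cos\theta-\cos^2\phi).
\]
The condition $s\phi\le\pi/2$ is assumed in the proof there. If caps with
$\pi/2<\phi'<\pi$ are admitted, the inequality for them follows at once from
Theorem \ref{thm:hemi}, because such a cap contains $S_+$ and
$\theta'\le\omega$.

\medskip
Let $0<r\le1$ and $c=\sqrt{1-r^2}$. For a point $x=(u,h)\in S^{n-1}$ with
$h\ge c$ put
\[
  V_r(x)=\bigl(u,\sqrt{h^2-c^2}\,\bigr).
\]
Since $\|V_r(x)\|^2=1-c^2=r^2$, this is the point of the upper hemisphere of
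radius $r$ that lies on the vertical line through $x$.

\begin{lemma}\label{lemma:V}
If $x,y\in S^{n-1}$ have height at least $c$, then
$\|V_r(x)-V_r(y)\|\ge\|x-y\|$.
\end{lemma}

\begin{proof}
Write $x=(u,h)$, $y=(v,k)$, $V_r(x)=(u,a)$, $V_r(y)=(v,b)$. The plane vectors
$(a,c)$ and $(b,c)$ have lengths $h$ and $k$, and their difference has length
$|a-b|$. By the triangle inequality, $|a-b|\ge|h-k|$. Hence
\[
  \|u-v\|^2+(a-b)^2\ge\|u-v\|^2+(h-k)^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:hemi} and \ref{thm:caps}]
Take $r=\sin\phi/\sin\phi'$. Then $\sin\phi\le r\le1$, so $c\le\cos\phi$ and
$V_r$ is defined on $\Cp(n,\phi)$. For $x=(u,h)$ in this cap, the point
$V_r(x)/r$ lies in $S_+$, and its horizontal part has norm
$\|u\|/r\le\sin\phi'$. Thus it lies in $\Cp(n,\phi')$. By Lemma
\ref{lemma:V}, distinct points of a $\theta$-code are sent to points at
Euclidean distance at least $2\sin(\theta/2)/r=2\sin(\theta'/2)$. The image is
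therefore a $\theta'$-code of the same size. For $\phi'=\pi/2$ we have
$\theta'=\omega$.
\end{proof}

\subsection{Large dimensions}
Let $R^+(\theta)$ and $R^-(\theta)$ be the upper and lower limits of
$\frac1n\ln A(n,\theta)$ as $n\to\infty$. Define $R^\pm(\theta,\phi)$ and
$R^\pm(\theta,[\psi,\phi])$ in the same way for caps and strips. The asymptotic
equivalence is the following statement, in which no limit is assumed to exist.

\begin{theorem}[{\cite[Theorem 8]{bm07}}]\label{thm:rate}
Let $0\le\psi<\phi$ and $\omega=\omega(\theta,\phi)$. For every $n\ge2$,
\begin{equation}\label{eq:chain}
  A(n-1,\omega)\le A(n,\theta,[\psi,\phi])\le A(n,\theta,\phi)\le A(n,\omega).
\end{equation}
Consequently, for either choice of the sign,
\[
  R^\pm(\theta,[\psi,\phi])=R^\pm(\theta,\phi)=R^\pm(\omega).
\]
\end{theorem}

\begin{proof}
For the first inequality we use the same embedding as \cite[Lemma 2]{bm07}.
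The map $w\mapsto(w\sin\phi,\cos\phi)$ sends $S^{n-2}$ into the strip and
multiplies Euclidean distances by $\sin\phi$. By (\ref{eq:omega}), it takes
$\omega$-codes to $\theta$-codes. The second inequality holds because the strip
lies in the cap. The third follows from Theorem \ref{thm:hemi}, since
$S_+\subset S^{n-1}$. Now apply $\frac1n\ln$ to (\ref{eq:chain}). As
$(n-1)/n\to1$, both outer sequences have upper limit $R^+(\omega)$ and lower
limit $R^-(\omega)$, and hence so do the inner ones.
\end{proof}

\section{An application}\label{sect:appl}

The stretching map has a second use in \cite{bm07}. Once the code has been
moved to the hemisphere, the points near the pole are reflected in the equator
and counted twice. We carry out this idea of Barg and Musin with the map $V_r$.

\begin{theorem}\label{thm:reflect}
Define $\psi^*\in[0,\phi)$ by $\sin^2\psi^*=\sin^2\phi-\sin^2(\theta/2)$. Then
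every $\theta$-code $C\subset\Cp(n,\phi)$ satisfies
\begin{equation}\label{eq:reflect}
  |C|+|C\cap\Cp(n,\psi^*)|\le A(n,\omega).
\end{equation}
In particular,
$A(n,\theta,\phi)\le\frac12\bigl(A(n,\omega)+A(n,\theta,[\psi^*,\phi])\bigr)$.
\end{theorem}

\begin{proof}
Take $r=\sin\phi$. For each $x=(u,h)\in C\cap\Cp(n,\psi^*)$, with
$V_r(x)=(u,a)$, add the point $(u,-a)$ to $V_r(C)$. Here
$a^2=r^2-\|u\|^2\ge\sin^2(\theta/2)$, so $(u,a)$ and $(u,-a)$ are at least
$2\sin(\theta/2)$ apart. Points that come from distinct elements of $C$ are
also at least this far apart, by Lemma \ref{lemma:V} and the inequality
$a+b\ge|a-b|$ for $a,b\ge0$. Dividing by $r$ gives an $\omega$-code, which
proves (\ref{eq:reflect}). For the last claim, add to (\ref{eq:reflect}) the
inequality $|C|-|C\cap\Cp(n,\psi^*)|\le A(n,\theta,[\psi^*,\phi])$.
\end{proof}

\emph{Remark.} The corresponding inequality in \cite[Theorem 10]{bm07} has the
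angle $t\phi$, where $t=1-\omega/\pi$, in place of $\psi^*$. Let
$\theta/2<\phi<\pi/2$, so that $0<t<1$. The function $\sin t\tau/\sin\tau$ is
strictly increasing on $(0,\pi/2]$, because $\tau\cot\tau$ is strictly
decreasing there. Hence
\[
  \sin t\phi<\sin\phi\,\sin(t\pi/2)=\sin\phi\,\cos(\omega/2)=\sin\psi^*.
\]
Thus in (\ref{eq:reflect}) a strictly larger cap is counted twice, and the
strip that remains to be estimated is narrower.

\end{document}
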